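\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\FPT}{\ensuremath{\mathrm{FPT}}}
\newcommand{\Wone}{\ensuremath{\mathrm{W}[1]}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\problembox}[3]{\medskip\noindent\fbox{\begin{minipage}{0.95\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\medskip}

\begin{document}

\title{Hardness of Secluded Paths in Planar Graphs\\ and among Weighted Unit Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
The \textsc{Secluded Path} problem asks for a path between two vertices of a graph whose closed neighborhood has minimum cost. Its geometric counterpart, \textsc{Barrier Resilience}, asks for a curve between two points of the plane that meets a set of sensor regions of minimum cost. Whether \textsc{Barrier Resilience} for unit disks can be solved in polynomial time is a long-standing open problem.

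We answer this question for the version with costs. Unless $\FPT=\Wone$, there is no polynomial-time algorithm for \textsc{Barrier Resilience} with unit disks, or with axis-parallel unit squares, or for \textsc{Secluded Path} on planar graphs of bounded degree. This holds even if the costs are at most $N^{g(N)}$, where $N$ is the number of regions or vertices and $g$ is an arbitrarily slowly growing computable function.

We complement this with an unconditional bound: the polytopes of these problems have extension complexity $N^{\Omega(\log N/\log\log N)}$. The case of unit costs remains open.
\end{abstract}

\section{Introduction}

Chechik et al.~\cite{ChechikJPP13} introduced \textsc{Secluded Path} as a model for routing a message that can be overheard. The message is exposed to every vertex on the route or next to it, and each exposed vertex is paid for once, no matter how often the route passes by.

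\problembox{\textsc{Secluded Path}}
{A graph $G$ with a cost function $\omega\colon V(G)\to\mathbb{N}$, vertices $s$ and $t$, and an integer $C$.}
{Is there an $(s,t)$-path $P$ with $\omega(N_G[V(P)])\le C$?}

\noindent
The sensor networks that motivate such problems lie in the plane. There a sensor is represented by the region it observes, called an \emph{obstacle}, and the standard obstacle is a unit disk. This leads to the following problem, which goes back to Kumar, Lai and Arora~\cite{KumarLA07} and is also known as \textsc{Obstacle Removal}.

\problembox{\textsc{Barrier Resilience}}
{A finite family $\mathcal{D}$ of obstacles in the plane with a cost function $\omega\colon\mathcal{D}\to\mathbb{N}$, points $s$ and $t$, and an integer $C$.}
{Is there $Y\subseteq\mathcal{D}$ with $\omega(Y)\le C$ such that some curve from $s$ to $t$ avoids all obstacles of $\mathcal{D}\setminus Y$?}

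\noindent
Costs are written in binary. We denote by $N$ the number of vertices or obstacles and by $W$ the maximum cost.

\medskip
\noindent\textbf{Previous work.}
Chechik et al.~\cite{ChechikJPP13} proved that \textsc{Secluded Path} is hard to approximate on general graphs. On graphs of bounded degree it is polynomial with unit costs and NP-hard with general costs (see also~\cite{JohnsonLR14}). For planar graphs they gave a $3$-approximation. Fomin, Golovach, Karpov and Kulikov~\cite{FominGKK15} obtained parameterized algorithms, with running times polynomial in $\log W$, for the size of the exposure, for its excess over the distance between $s$ and $t$, and for the treewidth. The variant with separate bounds on the length and on the open neighborhood of the path is NP-complete on planar graphs~\cite{LuckowF20}; see~\cite{HanakaT25} for recent results on it. We know of no hardness result for \textsc{Secluded Path} itself on planar graphs.

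If the curve is confined to a strip and has to go from one end to the other, then \textsc{Barrier Resilience} is a minimum cut problem~\cite{KumarLA07}. In the whole plane it is NP-hard for segments~\cite{AltCGK17,TsengK11}, and even for axis-parallel rectangles of aspect ratio $1:(1+\varepsilon)$~\cite{KormanLSS18}. These reductions use obstacles that cross each other, which two disks or two axis-parallel squares cannot do. For unit disks there are constant-factor approximations~\cite{BeregK09,ChanK14} and, when each point lies in a bounded number of disks, an approximation scheme~\cite{KormanLSS18}. For arbitrary connected obstacles the problem has a constant-factor approximation~\cite{KumarLSS21} and is fixed-parameter tractable in the number of removed obstacles~\cite{EibenL20,KumarLSSX22}.

The exact complexity for unit disks and unit squares is posed as an open problem by Cabello and Colin de Verdi\`ere~\cite{CabelloC20} and, for unit disks, by Eiben and Lokshtanov~\cite{EibenL20}. To our knowledge, neither a polynomial algorithm nor a hardness result was known, with or without costs. The closest lower bound is the weak NP-hardness of a continuous variant in which disks of different radii are shrunk by real amounts~\cite{CabelloC20}.

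\medskip
\noindent\textbf{Our results.}
In Section~\ref{sec:planar} we show that \textsc{Secluded Path} on planar graphs of maximum degree $6$ has no polynomial-time algorithm unless $\FPT=\Wone$. In Section~\ref{sec:disks} we prove the same for \textsc{Barrier Resilience} with unit disks and with axis-parallel unit squares. More precisely, these problems are $\Wone$-hard when parameterized by $\log W/\log N$, so slightly superpolynomial costs already make them intractable. In Section~\ref{sec:lp} we show, without any complexity assumption, that they have no linear programming formulations of polynomial size.

We do not prove NP-hardness, and we do not settle the case of unit costs, which is the original form of the open problem. Our results do restrict how that case could be solved. A polynomial algorithm for it cannot extend to binary costs, as the minimum cut algorithm for the strip does, unless $\FPT=\Wone$. It also cannot come from a compact extended formulation of the set of solutions.

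All results follow from one reduction from \textsc{Clique}, given in Sections~\ref{sec:programs} and~\ref{sec:spiral}. The difficulty is to let two variables cross. With disks we can build a crossing only at the price of an unwanted interaction between the two variables. However, the path can spiral around $s$, and a variable that is carried once around $s$ comes back negated. We carry a new variable around so that all old variables meet it with alternating signs, and the unwanted terms cancel exactly. After that, the new variable may interact with the old ones in any way we like. This step multiplies the number of gadgets by a factor that depends only on the clique size $k$, so we can afford to repeat it $k$ times.

The other ingredients are known. They are the encoding of ordered variables by thresholds~\cite{Ishikawa03}, the spiral drawing of a queue~\cite{HeathR92}, the use of expensive walls to force the path into a corridor (as in the reductions cited above), and the description of separating families by cycles of the intersection graph~\cite{KumarLSSX22}.

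\section{Basic definitions and preliminaries}\label{sec:defs}

For a set $U$ of vertices of a graph $G$, the closed neighborhood $N_G[U]$ consists of $U$ and all neighbors of its vertices. The \textsc{Clique} problem asks whether a graph contains $k$ pairwise adjacent vertices. It is $\Wone$-complete when parameterized by $k$, so it can be solved in time $f(k)\cdot n^{\cO(1)}$ with computable $f$ if and only if $\FPT=\Wone$; see~\cite{DowneyF13}.

The \emph{extension complexity} of a polytope is the minimum number of facets of a polytope that maps affinely onto it. It does not increase when we pass to a face or to an affine image. The \emph{correlation polytope} $\mathrm{COR}(d)$ is the convex hull of the matrices $vv^{\mathsf T}$ with $v\in\{0,1\}^d$. We use the following sharpening of a theorem of Fiorini et al.~\cite{FioriniMPTW15}.

\begin{proposition}[\cite{KaibelW15}]\label{prop:cor}
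The extension complexity of $\mathrm{COR}(d)$ is at least $(3/2)^d$.
\end{proposition}

Our obstacles are closed balls of equal radius in the $\ell_2$-norm or in the $\ell_1$-norm. Two obstacles \emph{touch} if they intersect. In this case the segment between their centers lies in their union.

Suppose that no obstacle contains $s$, that $t$ is outside the convex hull of the obstacles, and that no center lies on the vertical line through $s$. Let $\rho$ be the ray going down from $s$. For touching obstacles $u$ and $v$, let $\chi(u,v)$ be $1$ if the segment from the center of $u$ to the center of $v$ crosses $\rho$ from right to left, $-1$ if it crosses from left to right, and $0$ otherwise. A \emph{levelling} of a family of obstacles is an integer function $\lambda$ on it with $\lambda(v)-\lambda(u)=\chi(u,v)$ for all touching $u,v$. On a family with connected union, a levelling is unique up to an additive constant. The following is a variant of the criterion in~\cite{KumarLSSX22}.

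\begin{proposition}\label{prop:level}
Some curve from $s$ to $t$ avoids all obstacles of a family if and only if the family has a levelling.
\end{proposition}

\begin{proof}
A levelling exists if and only if, for every closed walk in the intersection graph, the polygon through the centers has winding number zero around $s$. Such a polygon lies in the union of the obstacles and has winding number zero around $t$. Hence, if there is no levelling, then $s$ and $t$ are separated.

Suppose that $s$ and $t$ are separated. Then the component $\Omega$ of the complement of the obstacles that contains $s$ is bounded. Enlarge the obstacles slightly to open convex sets that avoid $s$ and have the same intersection graph. In a fine grid, take the union of the closed squares that meet $\Omega$. Its boundary lies in the enlarged obstacles, and one of its boundary curves has nonzero winding number around $s$. Cut this curve into pieces, each inside one enlarged obstacle. By convexity, the curve is homotopic within the enlarged obstacles to the polygon of a closed walk. So there is no levelling.
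\end{proof}

\section{Encoding Clique by a rotating list}\label{sec:programs}

In this section we introduce an intermediate problem and reduce \textsc{Clique} to it.

Let $D$ be a finite set of integers with $D=-D$. Variables take values in $D$, and a \emph{literal} is a variable $x$ or its negation $-x$. A \emph{program} over $D$ is a sequence of instructions acting on a list of literals, which is empty at the beginning and at the end. There are four kinds of instructions.
\begin{itemize}
\item \emph{Insert}, at any position, a literal of a variable that has not been used before.
\item \emph{Delete} an entry.
\item \emph{Rotate}, that is, replace $(y_1,y_2,\ldots,y_m)$ by $(y_2,\ldots,y_m,-y_1)$.
\item Apply a \emph{gate}, which is a function of one, two or three consecutive entries. The list does not change.
\end{itemize}
For an assignment of values to the variables of a program $\Pi$, we denote by $\cost_\Pi$ the sum of the values of all gates. The minimum cost is $\val(\Pi)$. The \emph{length} of $\Pi$ is the number of instructions, and its \emph{width} is the maximum size of the list. Observe that $m$ rotations negate all entries of a list of size $m$, and $2m$ rotations restore it.

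A \emph{queue program} inserts only at the end of the list and deletes only at its front.

\begin{lemma}\label{lem:queue}
A program of length $L$ and width $m$ can be transformed into a queue program of length $\cO(mL)$ and width $m$ that applies the same gates to the same literals.
\end{lemma}

\begin{proof}
To delete $y_{i+1}$, rotate $i$ times and delete the first entry. The result is the required list rotated $i$ times. To insert $y$ after $y_i$, rotate $i$ times and append $-y$. The result is the required list rotated $i+1$ times. In both cases at most $2m$ further rotations give the required list.
\end{proof}

In a queue program, each stay of a literal in the list is called a \emph{cell}. A cell is created by an insertion or a rotation, and is ended by a deletion or a rotation. We number the cells in the order of creation. They end in the same order, so the list always consists of consecutive cells. If a rotation ends cell $p$ and creates cell $q$, then we call $(p,q)$ a \emph{link}. Assignments to the variables correspond bijectively to assignments to the cells in which linked cells get opposite values.

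Let $D_n=\{-n,-n+2,\ldots,n\}$. A \emph{chain program} is a program over $D_n$ whose gates are integer-valued and of the following types:
\begin{itemize}
\item[i)] an arbitrary function $f(a)$;
\item[ii)] a function $f(a,b)$ whose \emph{mixed differences}
\[f(a+2,b+2)-f(a+2,b)-f(a,b+2)+f(a,b)\]
are all nonpositive;
\item[iii)] the function $-J\bigl(ab+nu(a+b)\bigr)$ of consecutive entries $(a,u,b)$, where $J$ is a positive integer.
\end{itemize}
A gate of type (iii) lets $a$ and $b$ interact across $u$, and $nu(a+b)$ is the unwanted term. Let $\|\Pi\|$ be the sum, over the gates of $\Pi$, of their maximum absolute values.

The next lemma is the main step of the paper.

\begin{lemma}\label{lem:add}
Let $\Pi$ be a chain program of length $L\ge1$ and width $m$, let $x_1,\ldots,x_i$ be distinct variables of $\Pi$, and let $\varphi\colon D_n^2\to\{0,1\}$. One can construct a chain program $\Pi'$ whose variables are those of $\Pi$, a new variable $c$, and some auxiliary variables, with the following property. For any values of $c$ and of the variables of $\Pi$, the minimum of $\cost_{\Pi'}$ over the auxiliary variables is
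\[\cost_\Pi+\sum_{j=1}^{i}\varphi(x_j,c).\]
The program $\Pi'$ has length $\cO(mL)$ and width at most $m+2$, and $\|\Pi'\|=\cO\bigl(n^3mL(\|\Pi\|+1)\bigr)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:queue}, we can replace $\Pi$ by a queue program of length $\cO(mL)$. For a cell $p$ created by an insertion, let $y_p$ be the inserted literal. For a cell $p$ created by a rotation, let $y_p$ be a new auxiliary variable. Let $\cost^*$ be the sum of the gates of $\Pi$ when each cell $p$ is given the value $y_p$. We always have $|\cost^*|\le\|\Pi\|$, and $\cost^*=\cost_\Pi$ if $y_q=-y_p$ for all links $(p,q)$. Put $J=4\|\Pi\|+2$.

The program $\Pi'$ begins by inserting $c$ and ends by deleting it. In between, it simulates $\Pi$ so that its list is $(c,y_p,y_{p+1},\ldots)$ whenever the list of $\Pi$ consists of the cells $p,p+1,\ldots$

\medskip\noindent\textbf{Gate.} Apply the same gate to the corresponding entries.

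\medskip\noindent\textbf{Insertion creating cell $q$.} Insert $-y_q$ at the front, apply the gate $-Jn\,ab$ to $(a,b)=(-y_q,c)$, and rotate. This contributes $Jnc\,y_q$. If $y_q=\pm x_j$ for some $j\le i$, then add $\varphi(x_j,c)$ to this gate. Its mixed differences are at most $-4Jn+2<0$, so it is of type (ii).

\medskip\noindent\textbf{Deletion ending cell $p$.} Apply the gate $-Jn\,ab$ to $(a,b)=(c,y_p)$ and delete $y_p$. This contributes $-Jnc\,y_p$.

\medskip\noindent\textbf{Rotation with link $(p,q)$.} Insert $-y_q$ at the front. Apply the gate of type (iii) with coefficient $J$ to $(-y_q,c,y_p)$, and the gate $\frac J2a^2$ to each of $-y_q$ and $y_p$. Then delete $y_p$ and rotate. This contributes
\[\tfrac J2(y_p+y_q)^2+Jnc\,y_q-Jnc\,y_p.\]

Thus every cell $p$ contributes $Jnc\,y_p$ when it is created and $-Jnc\,y_p$ when it ends. These terms cancel for every assignment, and therefore
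\[\cost_{\Pi'}=\cost^*+\frac J2\sum_{\text{links }(p,q)}(y_p+y_q)^2+\sum_{j=1}^i\varphi(x_j,c).\]
Fix the values of $c$ and of the variables of $\Pi$. This fixes the last sum. Exactly one choice of the auxiliary variables satisfies $y_q=-y_p$ for all links, and for it the first two terms add up to $\cost_\Pi\le\|\Pi\|$. For any other choice they add up to at least $J/2-\|\Pi\|>\|\Pi\|$. This proves the formula and shows that the minimizer is unique.

Each instruction of the queue program is simulated by $\cO(1)$ instructions, and each new gate has absolute value $\cO(Jn^3)$. The remaining bounds follow.
\end{proof}

\begin{lemma}\label{lem:clique}
Given $k,n\ge2$ and $\varphi\colon D_n^2\to\{0,1\}$, one can construct in time $(k^kn)^{\cO(1)}$ a chain program $\Pi_k$ with distinguished variables $x_1,\ldots,x_k$ such that, for any values of these variables, the minimum of the cost over the other variables is $\sum_{j<l}\varphi(x_j,x_l)$. The length of $\Pi_k$ is $k^{\cO(k)}$, and $\|\Pi_k\|\le(k^kn)^{\cO(k)}$.
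\end{lemma}

\begin{proof}
Let $\Pi_1$ insert and delete $x_1$. Obtain $\Pi_{i+1}$ from $\Pi_i$ by Lemma~\ref{lem:add} with $c=x_{i+1}$. The formula for the minimum follows by induction. All widths are at most $2k$, so each step multiplies the length by $\cO(k)$. Consequently, each step multiplies $\|\Pi_i\|+1$ by at most $k^{\cO(k)}n^3$.
\end{proof}

It is important that the length of $\Pi_k$ does not depend on $n$. We pass to Boolean variables only once, after all $k$ steps.

\section{Reduction to spiral formulas}\label{sec:spiral}

In this section we turn chain programs into Boolean optimization problems that can be drawn along a spiral.

A \emph{spin program} is a program over $\{-1,1\}$ with two types of gates. A \emph{linear gate} is an integer multiple of one entry. An \emph{order gate} on consecutive entries $(a,u,b)$ has value $0$ if $a=b\ge u$, and $+\infty$ otherwise. Variables and literals of a spin program are called \emph{spins}.

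\begin{lemma}\label{lem:spin}
From a chain program $\Pi$ of length $L$ over $D_n$, one can construct a spin program $\Psi$ and an integer $K$ with the following properties. Every assignment of finite cost for $\Psi$ encodes an assignment for $\Pi$. For every assignment for $\Pi$, the minimum cost of its encodings is $4\cost_\Pi+K$. The length of $\Psi$ is $(Ln)^{\cO(1)}$, its coefficients are at most $n^{\cO(1)}\|\Pi\|$ in absolute value, and the construction takes time polynomial in $L$, $n$ and $\log(\|\Pi\|+2)$.
\end{lemma}

\begin{proof}
We first describe two operations on a list of spins. By negating the list with rotations, applying an order gate and negating again, we can also impose $a=b\le u$ on consecutive entries $(a,u,b)$.

\medskip\noindent\textbf{Moving.} Let $y$ and $u$ be adjacent entries. To \emph{move $y$ past $u$ under the condition $y\ge u$}, insert a new spin $y'$ on the other side of $u$, impose $y=y'\ge u$, and delete $y$. From then on $y'$ takes the place and the name of $y$. The condition $y\le u$ is handled in the same way. By moving $y$ past $u$ and back, we impose an inequality between adjacent entries without changing their order.

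\medskip\noindent\textbf{Coupling.} Let $y$ and $y'$ be adjacent entries, and let $w\ge0$ be an integer. To \emph{couple them with weight $w$}, insert a new spin $z$ between them, impose $z\le y$ and $z\le y'$, add $w(y+y'-2z)$ by linear gates, and delete $z$. The minimum over $z$ is $w-wyy'$. If $w>0$, then it is attained only at $z=\min(y,y')$.

\medskip
We represent a literal $a$ of $\Pi$ by a \emph{bundle} of $n$ spins $a^1\ge\cdots\ge a^n$ with sum $a$. Thus $a^i=1$ exactly when $a\ge2i-n$. These spins occupy consecutive positions of the list, in any order. To simulate an insertion, we insert $n$ new spins and impose the inequalities between neighbors. A deletion is simulated by $n$ deletions and a rotation by $n$ rotations; here $(-a)^i=-a^{n+1-i}$. The inequality between any two spins of a bundle is already imposed, so we can move any spin to either end of its bundle without excluding any assignment.

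It remains to simulate four times each gate, up to a known additive constant.

\medskip\noindent\textbf{Types (i) and (ii).} Write $f$ as a telescoping sum in the indicators $(1+a^i)/2$ and $(1+b^j)/2$. This gives
\[4f(a,b)=\mathrm{const}+\sum_i\gamma_ia^i+\sum_j\delta_jb^j-\sum_{i,j}w_{ij}\,a^ib^j\]
with integer coefficients, where the numbers $-w_{ij}$ are the mixed differences of $f$. Hence $w_{ij}\ge0$. We use linear gates for the linear terms. For each pair $i,j$, we move $a^i$ and $b^j$ to the common boundary of their bundles and couple them with weight $w_{ij}$. For type (i), only the constant and the first sum occur.

\medskip\noindent\textbf{Type (iii).} We have
\[ab+nu(a+b)=\sum_{i,j}\bigl(a^ib^j+u(a^i+b^j)\bigr).\]
For each pair $i,j$, move $y=a^i$ and $y'=b^j$ next to the bundle of $u$. Then, for each $e\in\{0,\ldots,n\}$, do the following. Insert a new spin $z_e$ between $y$ and the bundle of $u$, and couple it with $y$ with weight $4J$. Move $z_e$ past all spins $u^d$, under the condition $z_e\le u^d$ if $d\le e$ and $z_e\ge u^d$ if $d>e$. Couple $z_e$ with $y'$ with weight $4J$ and delete it.

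Suppose that exactly $g$ spins of the bundle equal $1$, so that $u=2g-n$. The conditions say precisely that $z_e=1$ for $e<g$ and $z_e=-1$ for $e>g$, while $z_g$ is free. Up to a constant, the minimum of the added cost is therefore
\[\min_{z_g}\Bigl(-4J(y+y')\sum_{e=0}^n z_e\Bigr)=-4J\bigl(u(y+y')+|y+y'|\bigr).\]
Since $|y+y'|=1+yy'$, summing over $i$ and $j$ gives four times the gate plus a constant.

\medskip
Different gates use different auxiliary spins, so the minimizations are independent. Each gate is replaced by $n^{\cO(1)}$ moves and couplings, and each of these takes $\cO(Ln)$ instructions.
\end{proof}

A \emph{spiral formula} consists of the following data.
\begin{itemize}
\item Cells $1,\ldots,\ell$, split into nonempty consecutive intervals called \emph{rows} $1,\ldots,R$. Each cell has a \emph{column} in $\{1,\ldots,Q\}$, and the columns strictly increase along each row. Here $Q\le\ell$.
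\item A set of \emph{links} $(p,q)$, where $q$ is in the same column as $p$ and in the next row.
\item A set of pairwise disjoint \emph{triples} $(p-1,p,p+1)$. A triple may contain cells of different rows.
\item Positive integers $\alpha_p$, $\beta_p$ and $\mu$, called \emph{weights}.
\end{itemize}
For $h\in\{0,1\}^\ell$ we write $\bar h_p=1-h_p$ and define
\begin{equation}\label{eq:F}
F(h)=\sum_p(\alpha_ph_p+\beta_p\bar h_p)+\mu\sum_{\text{links}}(h_p\vee\bar h_q)+\mu\sum_{\text{triples}}(h_{p-1}\vee h_p\vee h_{p+1}).
\end{equation}

\begin{lemma}\label{lem:formula}
From a spin program $\Psi$ of finite value, one can construct in polynomial time a spiral formula $F$ and an integer $K'$ with $\min F=\val(\Psi)+K'$. The minimizers of $F$ correspond bijectively to the optimal assignments for $\Psi$, and under this correspondence each spin equals $\pm(2h_p-1)$ for a fixed cell $p$. The number of cells is polynomial in the length of $\Psi$, and the weights are polynomial in the length and the coefficients of $\Psi$.
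\end{lemma}

\begin{proof}
Turn $\Psi$ into a queue program. Before each order gate, rotate the list twice as many times as it has entries. This restores the list and renews all its cells, so different order gates act on disjoint triples of consecutive cells. We take these cells and triples, together with the links of the queue program.

Give cell $p$ the value $2h_p-1$. The linear gates add up to an integer affine function $A(h)$. For a link $(p,q)$ and a triple $(p-1,p,p+1)$, consider the penalties
\[2(h_p\vee\bar h_q)-h_p-\bar h_q\quad\text{and}\quad 2(h_{p-1}\vee h_p\vee h_{p+1})-h_{p-1}-h_{p+1}.\]
Both are nonnegative integers. The first is zero exactly when $h_q=\bar h_p$, and the second exactly when $h_{p-1}=h_{p+1}\ge h_p$. Let $M=2\max_h|A(h)|+1$. The minimizers of $A$ plus $M$ times the sum of all penalties are precisely the optimal assignments for $\Psi$. Up to an additive constant this function has the form~\eqref{eq:F} with $\mu=2M$, because any integer coefficient of $h_p$ is a difference $\alpha_p-\beta_p$ of positive integers.

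Now we define the rows. The first row is $\{1\}$. Suppose that the last row defined so far ends with the cell $p<\ell$. The next row consists of the cells in the list just after the instruction that ends $p$, or is $\{p+1\}$ if that list is empty.

Let $(p,q)$ be a link with $p$ in row $r$. All cells of rows $1,\ldots,r$ are created before $p$ ends, so $q$ is not among them. Also, $q$ is in the list just after the last cell of row $r$ ends. Hence $q$ is in row $r+1$.

Finally, if $(p,q)$ and $(p',q')$ are links with $p<p'$, then $q<q'$. So we can assign real numbers to the cells, row by row, such that they increase along each row and linked cells get the same number. The ranks of these numbers are the columns.
\end{proof}

We combine the three constructions.

\begin{lemma}\label{lem:main}
Given a graph $H$ with $n+1\ge3$ vertices and an integer $k\ge2$, one can construct in time $(k^kn)^{\cO(1)}$ a spiral formula $F$ and an integer $C$ such that $\min F\le C$ if and only if $H$ has a clique of size $k$. The formula has at least $n$ cells, and its weights are at most $(k^kn)^{\cO(k)}$.
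\end{lemma}

\begin{proof}
Identify $V(H)$ with $D_n$. Let $\varphi(a,b)=0$ if $ab$ is an edge of $H$, and $\varphi(a,b)=1$ otherwise, in particular if $a=b$. The program $\Pi_k$ of Lemma~\ref{lem:clique} has nonnegative value, and its value is $0$ exactly when $H$ has a clique of size $k$. Apply Lemmas~\ref{lem:spin} and~\ref{lem:formula}, and put $C=K+K'$.
\end{proof}

\section{Hardness of Secluded Path on planar graphs}\label{sec:planar}

\begin{theorem}\label{thm:planar}
\textsc{Secluded Path} on planar graphs of maximum degree $6$ is $\Wone$-hard when parameterized by $\lceil\log W/\log N\rceil$. Moreover, let $g$ be any computable, nondecreasing and unbounded function. Unless $\FPT=\Wone$, the problem has no polynomial-time algorithm even on instances with $W\le N^{g(N)}$.
\end{theorem}

\begin{proof}
Let $F$ and $C$ be given by Lemma~\ref{lem:main}. We construct a graph $G$ as follows. All costs that are not specified are zero.
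\begin{itemize}
\item[i)] Create vertices $v_0=s,v_1,\ldots,v_\ell=t$.
\item[ii)] For each cell $p$, create an \emph{inner} vertex $u_p$ adjacent to $v_{p-1}$ and $v_p$. Create an \emph{outer} vertex $o_p$, joined to each of $v_{p-1}$ and $v_p$ by a new path of length two. Attach a pendant vertex of cost $\alpha_p$ to $o_p$, and a pendant vertex of cost $\beta_p$ to $u_p$.
\item[iii)] For each triple $(p-1,p,p+1)$, add the edges $o_{p-1}o_p$ and $o_po_{p+1}$, and give $o_p$ the cost $\mu$.
\item[iv)] For each link $(p,q)$, create a vertex $e_{pq}$ of cost $\mu$ adjacent to $o_p$ and $u_q$, and attach to it a pendant \emph{guard} vertex. The cost of each guard exceeds the total cost of all vertices that are not guards.
\end{itemize}

The maximum degree is at most $6$. To see that $G$ is planar, draw the cells in order along a spiral that winds outwards. The $r$-th turn carries row $r$, and the cells of a column lie on a common ray from the center. Draw each $o_p$ on the outer side of the spiral and each $u_p$ on the inner side. The edges from (iii) run along the outer side. Each path $o_pe_{pq}u_q$ runs along a ray between two consecutive turns.

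We claim that the minimum of $\omega(N_G[V(P)])$ over all $(s,t)$-paths $P$ is $\min F$.

Given $h$, let $P$ go from $v_{p-1}$ to $v_p$ through $o_p$ if $h_p=1$ and through $u_p$ if $h_p=0$. The pendant vertices of cell $p$ contribute $\alpha_ph_p+\beta_p\bar h_p$. The vertex $e_{pq}$ is in $N_G[V(P)]$ exactly when $h_p\vee\bar h_q=1$. The middle outer vertex of a triple is in $N_G[V(P)]$ exactly when $h_{p-1}\vee h_p\vee h_{p+1}=1$. No guard is in $N_G[V(P)]$. Hence the cost is $F(h)$.

Conversely, let $P$ be an optimal path. It contains no vertex $e_{pq}$, since otherwise it would pay for a guard. Without the vertices $e_{pq}$, each pair $\{o_p,u_p\}$ separates $s$ from $t$. Set $h_p=1$ if $o_p\in V(P)$, and $h_p=0$ otherwise; in the latter case $u_p\in V(P)$. Each nonzero term of $F(h)$ is the cost of a separate vertex of $N_G[V(P)]$. So the cost of $P$ is at least $F(h)$, and the claim follows.

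The instance is constructed in time $(k^kn)^{\cO(1)}$. It satisfies $N\ge n$ and $W\le(k^kn)^{c_0k}$ for an absolute constant $c_0$. Thus $\log W/\log N$ is bounded by a function of $k$, which proves $\Wone$-hardness.

If $n\ge k^k$ and $g(n)\ge2c_0k$, then $W\le n^{2c_0k}\le N^{g(N)}$. Otherwise $n$ is bounded by a computable function of $k$, and we can solve \textsc{Clique} by brute force. Hence a polynomial algorithm for instances with $W\le N^{g(N)}$ would put \textsc{Clique} in $\FPT$.
\end{proof}

Zero costs can be avoided by replacing $\omega$ with $(N+1)\omega+1$ and $C$ with $(N+1)C+N$.

\section{Hardness of Barrier Resilience for unit disks and unit squares}\label{sec:disks}

Now we prove the main result of the paper.

\begin{theorem}\label{thm:disks}
\textsc{Barrier Resilience} for unit disks is $\Wone$-hard when parameterized by $\lceil\log W/\log N\rceil$. Moreover, let $g$ be any computable, nondecreasing and unbounded function. Unless $\FPT=\Wone$, the problem has no polynomial-time algorithm even on instances with $W\le N^{g(N)}$. The same holds for axis-parallel unit squares. In both cases one may assume that every point of the plane lies in a bounded number of obstacles.
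\end{theorem}

\begin{proof}
Let $F$ and $C$ be given by Lemma~\ref{lem:main}. We use balls of radius $50$ with distinct integer centers, so every point lies in a bounded number of them. Two obstacles touch if and only if their centers are at distance at most $100$.

The same centers work for the $\ell_2$-norm and the $\ell_1$-norm, because we verify all required contacts in $\ell_1$ and all required non-contacts in $\ell_2$. Scaling turns the $\ell_2$-balls into unit disks. The map $(x,y)\mapsto\frac1{100}(x+y,x-y)$ turns the $\ell_1$-balls into axis-parallel unit squares.

\paragraph{Construction.}
Obstacles are \emph{heavy} or \emph{light}. The cost of a heavy obstacle exceeds the total cost of the light ones. To \emph{cover} an axis-parallel polygonal line means to put a heavy obstacle at each of its integer points.

\medskip\noindent\textbf{The wall.}
For $r=0,\ldots,R$, let $T_r$ be the horizontal segment at height $1000r+35$ from $x=-1000r$ to $x=1000(Q+1+r)$. For $r<R$, join the right end of $T_r$ to the left end of $T_{r+1}$ by going down to $y=-1000(r+1)$, left to $x=-1000(r+1)$, and then up. Cover the resulting spiral.

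The points $(1000i,1000r)$ with $1\le i\le Q$ and $0\le r\le R$ are called \emph{necks}. At each neck, remove the obstacles of $T_r$ with $|x-1000i|<80$, and add two heavy obstacles at $(1000i\pm20,1000r)$. We regard these two as part of $T_r$. All these obstacles form the \emph{wall}. Let $s=(1/2,-500)$ and $t=(0,1000(R+1))$.

Row $r$ of the formula is placed between $T_{r-1}$ and $T_r$. The \emph{midline} of the spiral corridor traverses row $r$ from left to right at height $1000r-500$. For $r<R$ it then turns down at $x=1000(Q+r)+500$, turns left at $y=-1000r-500$, turns up at $x=-1000r-500$, and enters row $r+1$. It stays at distance more than $400$ from the centers of the wall.

\medskip\noindent\textbf{The islands.}
For a cell $p$ in row $r$ and column $i$, cover the \emph{bar}
\[\{1000i\}\times[1000(r-1)+99,\ 1000r-99].\]
The midline meets the bars in the order of the cells.

For each triple $(p-1,p,p+1)$ we add two \emph{arms}. Take the neck above the bar of $p$ as the origin. The arm of $p-1$ starts at its \emph{tip} $(-98,-70)$, goes left to $(-300,-70)$, goes down to the midline at $(-300,-500)$, and follows the midline backwards to the bar of $p-1$. The arm of $p+1$ goes from its tip $(98,-70)$ through $(300,-70)$ and $(300,-500)$, and follows the midline forwards to the bar of $p+1$. Cover both arms. The \emph{island} of a cell consists of the obstacles on its bar and on its arm, if it has one.

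\medskip\noindent\textbf{The light obstacles.}
Take a neck as the origin. Let $p$ and $q$ be the cells whose bars are directly below and directly above it. We add the obstacles listed in the table, each one only if its term occurs in~\eqref{eq:F}. Thus light obstacles correspond bijectively to the terms of $F$.
\begin{center}
\begin{tabular}{llll}
center & cost & term & islands touched\\ \hline
$(0,5)$ & $\beta_q$ & $\beta_q\bar h_q$ & $q$\\
$(0,0)$ & $\mu$ & $\mu(h_p\vee\bar h_q)$ & $p$, $q$\\
$(0,-5)$ & $\alpha_p$ & $\alpha_ph_p$ & $p$\\
$(0,-70)$ & $\mu$ & $\mu(h_{p-1}\vee h_p\vee h_{p+1})$ & $p-1$, $p$, $p+1$
\end{tabular}
\end{center}

\paragraph{Contacts.}
Away from the necks, the wall and the islands are far from each other; here we use that the triples are disjoint. Near a neck, taken as the origin, the heavy centers are the following:
\begin{itemize}
\item on the wall, $(\pm20,0)$ and the points $(x,35)$ with $|x|\ge80$;
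\item on the bars, the points $(0,y)$ with $|y|\ge99$;
\item on the arms, the points $(x,-70)$ with $98\le|x|\le300$.
\end{itemize}
The $\ell_1$-distances along $(-80,35)$, $(-20,0)$, $(20,0)$, $(80,35)$ are $95$, $40$ and $95$. Hence the wall is connected. Each island is clearly connected.

The squared Euclidean distances are at least
\begin{align*}
\min(20^2+99^2,\ 80^2+64^2)&=10201&&\text{between the wall and a bar,}\\
\min(78^2+70^2,\ 105^2)&=10984&&\text{between the wall and an arm,}\\
98^2+29^2&=10445&&\text{between an arm and a bar.}
\end{align*}
The two bars are at distance $198$, and the two arms at distance $196$. So the wall and the islands are pairwise disjoint.

Every light center is within $\ell_1$-distance $90$ of $(20,0)$, so every light obstacle touches the wall. A light obstacle at $(0,y)$ touches the upper bar exactly when $y\ge-1$, and the lower bar exactly when $y\le1$. The one at $(0,-70)$ touches both tips. The other three touch no arm, since $98^2+65^2>100^2$. This verifies the last column of the table. Two light obstacles can touch only if they belong to the same neck.

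\paragraph{Correctness.}
We show that the minimum cost of a solution is $\min F$. The ray $\rho$ below $s$ is crossed once by the wall between $T_r$ and $T_{r+1}$, and once by the midline between rows $r$ and $r+1$, always from right to left. Therefore the wall has a levelling $\lambda_0$ that equals $r$ on $T_r$. Similarly, the island of each cell $p$ has a levelling $\lambda_p$ whose value on the bar, and near the tip of the arm, is the number of the row in which that part lies. All contacts of light obstacles have $\chi=0$.

Suppose that we give the wall the levels $\lambda_0$ and each island $p$ the levels $\lambda_p-h_p$, for some integers $h_p$. A light obstacle at a neck of $T_r$ touches the wall, so it can only get level $r$. This level is consistent with an island $p$ that it touches from row $r$ exactly when $h_p=0$. It is consistent with an island $q$ that it touches from row $r+1$ exactly when $h_q=1$. By the table, we obtain the following.
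\begin{quote}
$(*)$ A light obstacle can be given a consistent level if and only if the islands that it touches have $h$-values in $\{0,1\}$ and its term in $F(h)$ is zero.
\end{quote}

Given $h\in\{0,1\}^\ell$, let $Y_h$ be the set of light obstacles whose terms are nonzero. Then $\omega(Y_h)=F(h)$. By $(*)$, the remaining obstacles have a levelling; note that light obstacles at the same neck get the same level. By Proposition~\ref{prop:level}, $Y_h$ is a solution.

Conversely, let $Y$ be a solution of minimum cost. It contains no heavy obstacle, because each $Y_h$ is cheaper than one heavy obstacle. By Proposition~\ref{prop:level}, the remaining obstacles have a levelling. After adding a constant, it equals $\lambda_0$ on the wall. On each island $p$ it equals $\lambda_p-h_p$ for some integer $h_p$. If no remaining light obstacle touches the island $p$, then we reset $h_p=0$. By $(*)$, we have $h\in\{0,1\}^\ell$ and $Y_h\subseteq Y$. Since $Y_h$ is a solution and all costs are positive, $Y=Y_h$.

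Thus the instance has a solution of cost at most $C$ if and only if $\min F\le C$. The coordinates and the number of obstacles are polynomial in $\ell$, and we have $N\ge n$ and $W\le(k^kn)^{\cO(k)}$. The theorem now follows as in the last two paragraphs of the proof of Theorem~\ref{thm:planar}.
\end{proof}

\section{Lower bounds for linear programming formulations}\label{sec:lp}

The \emph{exposure polytope} of $(G,s,t)$ is the convex hull of the characteristic vectors of the sets $N_G[V(P)]$, over all $(s,t)$-paths $P$. The \emph{resilience polytope} of $(\mathcal{D},s,t)$ is the convex hull of the characteristic vectors of the sets $Y\subseteq\mathcal{D}$ whose removal connects $s$ and $t$. Neither polytope depends on the costs. We bound their extension complexity by combining our construction with an idea of Gajarsk\'y, Hlin\v{e}n\'y and Tiwary~\cite{GajarskyHT15}: each of the $k$ variables can encode about $\log n$ bits.

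\begin{theorem}\label{thm:lp}
For infinitely many $N$, there is a planar graph of maximum degree $6$ with $N$ vertices whose exposure polytope has extension complexity $N^{\Omega(\log N/\log\log N)}$. The same bound holds for the resilience polytope of $N$ unit disks, and of $N$ axis-parallel unit squares.
\end{theorem}

\begin{proof}
For $k\ge2$, let $d=\lceil k\log_2k\rceil$ and $n=2^d-1$, so that $|D_n|=2^d$. Apply Lemmas~\ref{lem:clique}, \ref{lem:spin} and~\ref{lem:formula} with $\varphi=0$, and then the construction of Section~\ref{sec:planar} or Section~\ref{sec:disks}. Let $\Phi$ be the face of the polytope spanned by the solutions of minimum cost.

For a vertex of $\Phi$, let $h_p$ be its coordinate at the pendant vertex, or the light obstacle, that represents the term $\alpha_ph_p$. By the proofs of Theorems~\ref{thm:planar} and~\ref{thm:disks}, the vectors $h$ obtained in this way are exactly the minimizers of $F$. Hence each vertex of $\Phi$ determines an optimal assignment for the spin program, and each spin is an affine function on $\Phi$. These assignments encode the optimal assignments for $\Pi_k$. Since $\varphi=0$, every value of $(x_1,\ldots,x_k)$ in $D_n^k$ occurs.

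Fix $j<l$. When $x_l$ was added by Lemma~\ref{lem:add}, a gate of type (ii) with strictly negative mixed differences was applied to $(\pm x_j,x_l)$. This gate persists in $\Pi_k$. By the uniqueness of the minimizers in Lemma~\ref{lem:add}, its arguments $(a,b)$ equal $(\pm x_j,x_l)$, with a fixed sign, in every optimal assignment.

In the spin program, this gate couples all pairs $a^i,b^{i'}$ with positive weights. So in optimal assignments each of $a^i$, $b^{i'}$ and $\min(a^i,b^{i'})$ is the value of a fixed spin. Together with the constants, these functions span all real functions of $(a,b)$. Consequently, every function of $(x_j,x_l)$ agrees on the vertices of $\Phi$ with an affine function.

Identify $D_n$ with $\{0,1\}^d$, so that $(x_1,\ldots,x_k)$ becomes a vector $v\in\{0,1\}^{kd}$. Each entry of $vv^{\mathsf T}$ depends on at most two of the variables $x_j$. Therefore $\Phi$ maps affinely onto $\mathrm{COR}(kd)$. By Proposition~\ref{prop:cor}, the extension complexity is at least $(3/2)^{kd}$.

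Finally, $n\le N\le(k^kn)^{\cO(1)}=2^{\cO(k\log k)}$. Thus $d=\Omega(\log N)$ and $k=\Omega(\log N/\log\log N)$, which gives the stated bound.
\end{proof}

The reduction produces costs of order $n^{\Theta(k)}$, because each application of Lemma~\ref{lem:add} has to outweigh everything built before it. It therefore does not rule out an algorithm that is polynomial in $N$ and $W$, which would settle the case of unit costs. We also do not know whether the problems with binary costs are NP-hard or can be solved in quasi-polynomial time.

\end{document}
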